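\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theoreme}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb L}
\newcommand{\A}{\mathbb A_k}
\newcommand{\PP}{\mathbb P_k}
\newcommand{\Gm}{\mathbb G_{m,k}}
\newcommand{\Sc}{\mathscr S}
\newcommand{\M}[1]{\mathscr M_{#1}^{\hat\mu}}

\title[A short proof of the integral identity]{A flip formula and a short proof of the integral identity for regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain the Kontsevich-Soibelman integral identity for regular functions, over any field of characteristic zero and with only $\LL$ inverted, as the difference of two instances of a flip formula. The proof uses only resolution of singularities and the Denef-Loeser formula for motivic nearby cycles.
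\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix an arbitrary field $k$ of characteristic zero. To a regular function $f$ on a smooth $k$-variety $X$, Denef and Loeser \cite{DL} attach the motivic nearby cycles $\Sc_f$. This is an element of the monodromic Grothendieck ring $\M X$, and its fiber at a rational point $x$ is the motivic Milnor fiber $\Sc_{f,x}$. It is defined through the limit of a generating series of jets, and the limit exists because the series can be computed on a log-resolution (cf. Section \ref{prel}). The purpose of this article is to show that this computation is already enough to prove the integral identity of Kontsevich and Soibelman.

\subsection{}
The first step describes the effect of a blow-up.

\begin{theoreme}[Theorem \ref{blowup}]
Let $f$ be a regular function on a smooth irreducible $k$-variety $X$. Let $\iota\colon Z\to X$ be the inclusion of an irreducible subvariety which is the transversal intersection of $c\geq 1$ smooth divisors forming a simple normal crossings divisor, and let $\pi$ be the blow-up of $Z$. Then
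$$\pi_!\Sc_{f\circ\pi}=\Sc_f+\big([\PP^{c-1}]-1\big)\,\iota_!\Sc_{f\circ\iota}.$$
\end{theoreme}

Formulas of this kind are known: they follow from the nearby cycle morphisms constructed by Bittner \cite{Bi} and by Guibert, Loeser and Merle \cite{GLM}. We give a direct proof which does not need these constructions.

\subsection{}
Write $(x,y,z)$ for the coordinates of $\A^d=\A^{d_1}\times\A^{d_2}\times\A^{d_3}$, and let $f$ in $k[x,y,z]$ satisfy
\begin{equation}\label{inv}
f(0,0,0)=0,\qquad f(\lambda x,\lambda^{-1}y,z)=f(x,y,z)\quad\text{for all $\lambda$ in $\Gm$}.
\end{equation}
Put $\tilde f(z):=f(0,0,z)$. When $d_1,d_2\geq 1$, the quotients $X^+$ of $\{x\neq 0\}$ and $X^-$ of $\{y\neq 0\}$ by $\Gm$ are vector bundles over $\PP^{d_1-1}$ and $\PP^{d_2-1}$. They are the two sides of the standard flip (cf. \cite{Th}), and $f$ descends to both. Let $I^+(f)$ and $I^-(f)$ be the integrals, over the zero sections, of the nearby cycles of the two descended functions. Since $X^+$ and $X^-$ have a common blow-up, the previous theorem gives the following one.

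\begin{theoreme}[Theorem \ref{flip}]\label{B}
The identity
$$I^+(f)-I^-(f)=\big([\PP^{d_1-1}]-[\PP^{d_2-1}]\big)\,\Sc_{\tilde f,0}$$
holds in $\M k$.
\end{theoreme}

This is a motivic form of the second Behrend function identity of Joyce and Song \cite[Theorem 5.11]{JS}, and the idea of proving it by comparing two blow-ups is theirs. Motivic versions of their identities were studied by Jiang \cite{J}.

\subsection{}
Our application is the following statement, conjectured in \cite[Section 4.4]{KS} as a step in the construction of motivic Donaldson-Thomas invariants.

\begin{theoreme}[The integral identity]\label{main}
Let $f$ in $k[x,y,z]$ satisfy \eqref{inv}, and let $i$ be the inclusion of $\A^{d_1}=\A^{d_1}\times\{0\}\times\{0\}$ in $f^{-1}(0)$. Then, in $\M k$,
$$\int_{\A^{d_1}}i^*\Sc_f=\LL^{d_1}\Sc_{\tilde f,0}.$$
\end{theoreme}

L\^e settled special cases in \cite{L1}, and then obtained the identity in a localization of $\M k$ in \cite{L2}, \cite{L3}. Nicaise and Payne \cite{NP} removed the localization for fields containing all roots of unity, using Hrushovski-Kazhdan integration and a tropical Fubini theorem. Theorem \ref{main} as stated is due to L\^e and Nguyen \cite{LN}. They construct an equivariant motivic measure, prove a rationality theorem for semi-algebraic families of arcs, and apply both to the affine quotient of $\A^d$ by $\Gm$. Later work includes Nguyen's proof for formal functions \cite{N}, a case we do not consider, Pham's version in motivic homotopy theory \cite{P}, and Zhang's treatment by jets in a categorified setting \cite[Section 5.9]{Z}.

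The proof closest to ours is that of Bu \cite{Bu}, who allows arbitrary weights and argues with weighted blow-ups and nearby cycles on algebraic stacks. There the field is algebraically closed, and the rings of motives are modified by killing $(\LL-1)$-torsion or by inverting the elements $\LL^n-1$.

Our observation is that Theorem \ref{B} implies Theorem \ref{main}. Add to $x$ one more variable, on which $f$ does not depend. Then $I^-$ is unchanged, $I^+$ increases by $\int_{\A^{d_1}}i^*\Sc_f$, and the right hand side of Theorem \ref{B} increases by $\LL^{d_1}\Sc_{\tilde f,0}$. The details are in Section \ref{last}. An extra variable of weight one is a familiar device, found in Lerman's symplectic cuts \cite{Ler} and in the projective completion used by Braden \cite{Br}, but we are not aware of an earlier occurrence of this deduction. Beyond the two classical theorems recalled in Section \ref{zeta}, it involves no arcs, definable sets, limits of series or stacks. It also involves no division, which is why it works in $\M k$ itself.

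\section{Some results on motivic nearby cycles}\label{prel}

\subsection{Monodromic Grothendieck rings}
A $k$-variety is a reduced separated $k$-scheme of finite type. An action of $\hat\mu=\varprojlim\mu_n$ is \emph{good} if it factors through some $\mu_n$ and each orbit lies in an affine open subset. Let $S$ be a $k$-variety with trivial action. As in \cite[Section 2.1]{LN}, the ring $K_0^{\hat\mu}(\mathrm{Var}_S)$ is generated by the isomorphism classes of $S$-varieties $V$ with good $\hat\mu$-action. The relations are additivity with respect to invariant closed subvarieties, and the identification of any two lifts to $V\times\A^n$ of one action on $V$. Inverting the class $\LL$ of the affine line gives $\M S$.

A morphism $p\colon S'\to S$ induces a map $p^*$ by fiber product and a map $p_!$ by composition. These maps are $\M k$-linear and commute in cartesian squares. For $C$ locally closed in $S$ and $\xi$ in $\M S$, we denote by $\int_C\xi$ the element of $\M k$ obtained by restricting $\xi$ to $C$ and pushing it forward to $\mathrm{Spec}\,k$. It is additive in $C$, and one checks on generators that
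\begin{align}
\int_C p_!\xi'&=\int_{p^{-1}(C)}\xi',\label{push}\\
\int_{C'}p^*\xi&=[B]\int_C\xi.\label{pull}
\end{align}
Here $\xi'$ is in $\M{S'}$, and $C'\cong B\times C$ is a locally closed subvariety of $S'$ on which $p$ is the projection to $C$.

\subsection{Motivic zeta functions and log-resolutions}\label{zeta}
Let $f$ be a regular function on a smooth irreducible $k$-variety $X$, with zero locus $X_0$. For $n\geq 1$, let $\mathscr X_n(f)$ be the $X_0$-variety of $n$-jets $\gamma$ on $X$ with $f(\gamma)=t^n \bmod t^{n+1}$, on which $\mu_n$ acts by rescaling $t$. One defines
$$\Sc_f:=-\lim_{T\to\infty}\sum_{n\geq 1}[\mathscr X_n(f)]\,\LL^{-n\dim X}\,T^n.$$
The series is a polynomial in fractions $\LL^aT^b/(1-\LL^aT^b)$ with $b>0$, and the limit replaces each fraction by $-1$. We regard $\Sc_f$ as an element of $\M X$ by pushing it forward from $X_0$. It vanishes if $f=0$ or if $X_0$ is empty. For $x$ in $X(k)$ we put $\Sc_{f,x}:=\int_{\{x\}}\Sc_f$. On a smooth variety with several components, $\Sc_f$ is defined component by component.

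A divisor on a smooth variety is \emph{snc} if, at every point, local equations of its irreducible components through that point have linearly independent differentials. We use Hironaka's theorem in the following standard form (see also \cite{Sz}, \cite{BDMV}).

\begin{theorem}[{\cite[Theorem 10.45]{Ko}}]\label{res}
Let $V$ be an irreducible $k$-variety, $D$ the support of an effective Cartier divisor on $V$, and $U$ a smooth dense open subset in which $D\cap U$ is snc. There is a proper birational morphism $h\colon Y\to V$ such that $Y$ is smooth and irreducible, $h^{-1}(D)$ is snc, and $h$ is an isomorphism over $U$.
\end{theorem}

For $f\neq 0$, a \emph{log-resolution} of $f$ is a proper morphism $h\colon Y\to X$ such that $Y$ is smooth, $h^{-1}(X_0)$ is an snc divisor, and $h$ is an isomorphism over $X\setminus X_0$. Such a $Y$ is irreducible, as it contains $X\setminus X_0$ as a dense open subset. Let $E_i$, $i\in J$, be the components of $h^{-1}(X_0)$. For $\emptyset\neq I\subseteq J$, let $E_I^\circ$ be the set of points which lie on $E_i$ exactly for $i\in I$. Near such a point,
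\begin{equation}\label{mono}
f\circ h=u\prod_{i\in I}s_i^{N_i},
\end{equation}
where $u$ is a unit and $s_i$ is an equation of $E_i$. With $m_I:=\gcd(N_i)_{i\in I}$, the equations $v^{m_I}=u^{-1}$ glue to a $\mu_{m_I}$-covering $\widetilde E_I^\circ$ of $E_I^\circ$. Passing to the limit in \cite[Theorem 3.3.1]{DL} gives the following formula.

\begin{theorem}[Denef-Loeser]\label{DL}
For every log-resolution of $f$, one has in $\M X$
$$\Sc_f=\sum_{\emptyset\neq I\subseteq J}(1-\LL)^{|I|-1}\,[\widetilde E_I^\circ\to X].$$
\end{theorem}

The identity of $Y$ is a log-resolution of $f\circ h$, with the same coverings. Hence
\begin{equation}\label{h}
\Sc_f=h_!\Sc_{f\circ h}\qquad\text{for every log-resolution $h$ of $f$.}
\end{equation}

\subsection{Modifications and pullbacks}
We keep $X$ and $f$ as above and record two standard consequences of Theorem \ref{DL}.

\begin{lemma}\label{modif}
Let $p_1\colon X_1\to X$ and $p_2\colon X_2\to X$ be proper birational morphisms, with $X_1$ and $X_2$ smooth and irreducible. If $X_1$ and $X_2$ become isomorphic over $X\setminus X_0$, then
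$$p_{1!}\Sc_{f\circ p_1}=p_{2!}\Sc_{f\circ p_2}.$$
\end{lemma}

\begin{proof}
We may assume $f\neq 0$. Let $V$ be the closure in $X_1\times_XX_2$ of the graph $U$ of the isomorphism. Its projections to $X_1$ and $X_2$ are proper, and they are isomorphisms over $X\setminus X_0$. Apply Theorem \ref{res} to $V$, $U$ and the zero locus of $f$ on $V$. The resulting variety $Y$ is a log-resolution of both $f\circ p_1$ and $f\circ p_2$. By \eqref{h}, both sides equal $h_!\Sc_{f\circ h}$, where $h$ is the morphism $Y\to X$.
\end{proof}

Let $p\colon X'\to X$ be a morphism of smooth varieties. We call $p$ \emph{transversal} to an snc divisor on $X$ if, for every point $x'$ of $X'$, local equations of the components through $p(x')$ pull back to functions with linearly independent differentials at $x'$.

\begin{lemma}\label{pb}
The identity $\Sc_{f\circ p}=p^*\Sc_f$ holds in each of the following cases:
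\begin{itemize}
\item[(i)] $X_0$ is an snc divisor and $p$ is transversal to it;
\item[(ii)] $p$ is smooth, for instance an open immersion.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $E_i$ be the components of $X_0$. The zero locus of $f\circ p$ is snc, and its components are the connected components of the smooth divisors $p^{-1}(E_i)$. So its strata partition the sets $p^{-1}(E_I^\circ)$ into open and closed pieces. An expression \eqref{mono} for $f$ pulls back to one for $f\circ p$, with the same exponents and with unit $u\circ p$. The coverings attached to $f\circ p$ are therefore the pullbacks of the $\widetilde E_I^\circ$, with their actions. Now apply Theorem \ref{DL} to the identity morphisms of $X$ and $X'$.

(ii) We may assume $f\neq 0$. Take a log-resolution $h\colon Y\to X$ of $f$, and let $h'$ and $p'$ be the projections of $X'\times_XY$ to $X'$ and $Y$. Being smooth, $p'$ is transversal to $h^{-1}(X_0)$, so $h'$ is a log-resolution of $f\circ p$. By \eqref{h} and (i),
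\[
\Sc_{f\circ p}=h'_!\Sc_{f\circ h\circ p'}=h'_!\,p'^*\Sc_{f\circ h}=p^*h_!\Sc_{f\circ h}=p^*\Sc_f.\qedhere
\]
\end{proof}

\section{Blow-ups and flips}

\subsection{The blow-up formula}

\begin{theorem}\label{blowup}
Let $f$ be a regular function on a smooth irreducible $k$-variety $X$. Let $H_1,\dots,H_c$, with $c\geq 1$, be the components of an snc divisor on $X$, and assume that $Z:=H_1\cap\dots\cap H_c$ is irreducible. Let $\iota\colon Z\to X$ be the inclusion and $\pi\colon\widetilde X\to X$ the blow-up of $Z$. Then, in $\M X$,
\begin{equation}\label{bl}
\pi_!\Sc_{f\circ\pi}=\Sc_f+\big([\PP^{c-1}]-1\big)\,\iota_!\Sc_{f\circ\iota}.
\end{equation}
\end{theorem}

\begin{proof}
If $Z\subseteq X_0$, then $\Sc_{f\circ\iota}=0$, and \eqref{bl} is Lemma \ref{modif} for $\pi$ and the identity of $X$.

Assume now $Z\not\subseteq X_0$, so that no $H_j$ lies in $X_0$. Apply Theorem \ref{res} with $D=X_0\cup\bigcup_jH_j$ and $U=X\setminus X_0$. We get a log-resolution $h\colon Y\to X$ of $f$ such that $E:=h^{-1}(X_0)$ and the strict transforms $H'_j$ of the $H_j$ together form an snc divisor. Thus $Z':=\bigcap_jH'_j$ is smooth of codimension $c$. Let $\kappa\colon Z'\to Y$ be its inclusion and $\rho\colon\widetilde Y\to Y$ its blow-up.

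Near a point of $Z'$, the equations of the $H'_j$ and of the components of $E$ through the point are distinct members of one system of \'etale coordinates. Restricting to $Z'$, or passing to a standard chart of $\rho$, affects only the coordinates which define the $H'_j$. Hence $\kappa$ and $\rho$ are transversal to $E$. In particular $Z'\cap E$ is an snc divisor on $Z'$, and $h$ restricts to a log-resolution $Z'\to Z$ of $f\circ\iota$.

The morphism $\rho$ is an isomorphism over $Y\setminus Z'$ and a Zariski locally trivial $\PP^{c-1}$-bundle over $Z'$. So, for every $\xi$ in $\M Y$,
$$\rho_!\rho^*\xi=\xi+\big([\PP^{c-1}]-1\big)\,\kappa_!\kappa^*\xi.$$
For $\xi=\Sc_{f\circ h}$, Lemma \ref{pb}(i) turns this into
$$\rho_!\Sc_{f\circ h\circ\rho}=\Sc_{f\circ h}+\big([\PP^{c-1}]-1\big)\,\kappa_!\Sc_{f\circ h\circ\kappa}.$$
Apply $h_!$. The right hand side becomes that of \eqref{bl}, by \eqref{h} for $Y\to X$ and for $Z'\to Z$. The left hand side becomes $\pi_!\Sc_{f\circ\pi}$ by Lemma \ref{modif}, because over $X\setminus X_0$ both $\widetilde Y$ and $\widetilde X$ are the blow-up of $Z\setminus X_0$.
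\end{proof}

\subsection{The flip formula}\label{secflip}
Let $f$ satisfy \eqref{inv}, with $d_1,d_2\geq 1$. We view $k^{d_1}\otimes k^{d_2}$ as the affine space of $d_1\times d_2$ matrices $w$, so that $x\otimes y=(x_ry_j)_{r,j}$. Each monomial of $f$ has the same degree in $x$ as in $y$. Hence
$$f(x,y,z)=\varphi(x\otimes y,z)$$
for some polynomial $\varphi(w,z)$, and $\varphi(0,z)=\tilde f(z)$.

With $\ell$ in $\PP^{d_1-1}$ and $m$ in $\PP^{d_2-1}$ regarded as lines, and $z$ in $\A^{d_3}$, we put
\begin{align*}
X^+&:=\{(\ell,w,z)\mid w\in\ell\otimes k^{d_2}\},\\
X^-&:=\{(m,w,z)\mid w\in k^{d_1}\otimes m\},\\
\widetilde X&:=\{(\ell,m,w,z)\mid w\in\ell\otimes m\}.
\end{align*}
These are vector bundles over $\PP^{d_1-1}$, $\PP^{d_2-1}$ and $\PP^{d_1-1}\times\PP^{d_2-1}$, so they are smooth and irreducible. Denote by $P^+$, $P^-$, $\widetilde P$ their zero sections $\{w=0,\ z=0\}$, and by $f^+$, $f^-$, $g$ the functions which $\varphi(w,z)$ defines on them. These functions do not depend on the choice of $\varphi$, since $w$ is always a pure tensor. Define
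$$I^+(f):=\int_{P^+}\Sc_{f^+},\qquad I^-(f):=\int_{P^-}\Sc_{f^-}.$$

We shall use the following charts. For each index $r$, the map
\begin{equation}\label{chart}
\{(x,y,z)\in\A^d\mid x_r=1\}\longrightarrow X^+,\qquad (x,y,z)\longmapsto([x],x\otimes y,z)
\end{equation}
is an isomorphism onto the part of $X^+$ lying over $\{x_r\neq 0\}$; its inverse reads off $y$ as the $r$th row of $w$. In this chart, $f^+$ is the restriction of $f$, and $P^+$ is $\{y=0,\ z=0\}$.

\begin{theorem}\label{flip}
In $\M k$ one has
$$I^+(f)-I^-(f)=\big([\PP^{d_1-1}]-[\PP^{d_2-1}]\big)\,\Sc_{\tilde f,0}.$$
\end{theorem}

\begin{proof}
For $1\leq j\leq d_2$, let $H_j$ be the subbundle of $X^+$ on which the $j$th column of $w$ vanishes. In a chart \eqref{chart} it is $\{y_j=0\}$. So the $H_j$ are the components of an snc divisor, and their intersection is
$$Z=\{w=0\}=\PP^{d_1-1}\times\A^{d_3}.$$
Over the same chart, $\widetilde X$ is $\{(x,y,z,m)\mid y\in m\}$. The projection $\pi\colon\widetilde X\to X^+$ is therefore the blow-up of $Z$. It satisfies $f^+\circ\pi=g$ and $\pi^{-1}(P^+)=\widetilde P$.

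The function $f^+|_Z$ is the pullback of $\tilde f$ under the projection $Z\to\A^{d_3}$. By Lemma \ref{pb}(ii) and \eqref{pull}, the integral of its nearby cycles over $P^+=\PP^{d_1-1}\times\{0\}$ is $[\PP^{d_1-1}]\Sc_{\tilde f,0}$. Integrating \eqref{bl} for $f^+$ over $P^+$ and using \eqref{push}, we obtain
$$\int_{\widetilde P}\Sc_g=I^+(f)+\big([\PP^{d_2-1}]-1\big)[\PP^{d_1-1}]\,\Sc_{\tilde f,0}.$$
Exchanging the roles of $x$ and $y$ gives
$$\int_{\widetilde P}\Sc_g=I^-(f)+\big([\PP^{d_1-1}]-1\big)[\PP^{d_2-1}]\,\Sc_{\tilde f,0}.$$
The theorem follows by subtraction.
\end{proof}

\section{Proof of the integral identity}\label{last}

Let $f$ satisfy \eqref{inv}. If $d_1=0$ or $d_2=0$, then $f$ is the pullback of $\tilde f$ under the projection $\A^d\to\A^{d_3}$, and Theorem \ref{main} follows from Lemma \ref{pb}(ii) and \eqref{pull}. We assume from now on that $d_1,d_2\geq 1$.

Introduce a new variable $x_0$ and put
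$$F\big((x_0,x),y,z\big):=f(x,y,z).$$
Then $F$ satisfies \eqref{inv} for the dimensions $(d_1+1,d_2,d_3)$, and $\tilde F=\tilde f$. Let $X_F^\pm$, $P_F^\pm$ and $F^\pm$ be the objects attached to $F$ in Section \ref{secflip}. The matrices now have an additional row $w_0$. Writing them as $(w_0,w)$, the functions $F^\pm$ are still given by $\varphi(w,z)$.

\subsection{The left hand side as a difference}

\begin{proposition}\label{lhs}
In $\M k$ one has $\int_{\A^{d_1}}i^*\Sc_f=I^+(F)-I^+(f)$.
\end{proposition}

\begin{proof}
Decompose $P_F^+=\PP^{d_1}$ into the open subset $A=\{x_0\neq 0\}$ and the hyperplane $H=\{x_0=0\}$. The chart $x_0=1$ of $X_F^+$ is $\A^d$. In it, $F^+$ is $f$ and $A$ is $\A^{d_1}\times\{0\}\times\{0\}$. By Lemma \ref{pb}(ii),
$$\int_A\Sc_{F^+}=\int_{\A^{d_1}}i^*\Sc_f.$$

The hyperplane $H$ lies in the open subset $\Omega$ of $X_F^+$ where $x\neq 0$. Consider
$$q\colon\Omega\to X^+,\qquad\big([x_0:x],(w_0,w),z\big)\longmapsto([x],w,z).$$
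In the charts $x_r=1$, $1\leq r\leq d_1$, which cover $\Omega$, this is the projection forgetting $x_0$. So $q$ is smooth. It satisfies $f^+\circ q=F^+|_\Omega$ and maps $H$ isomorphically onto $P^+$. By Lemma \ref{pb}(ii) and \eqref{pull},
$$\int_H\Sc_{F^+}=I^+(f).$$
The sum of the two integrals is $I^+(F)$.
\end{proof}

\subsection{Computation of the difference}

\begin{proposition}\label{rhs}
In $\M k$ one has $I^+(F)-I^+(f)=\LL^{d_1}\Sc_{\tilde f,0}$.
\end{proposition}

\begin{proof}
The morphism
$$X_F^-\to X^-,\qquad\big(m,(w_0,w),z\big)\longmapsto(m,w,z)$$
is the projection of a line bundle, since the only condition on $w_0$ is $w_0\in m$. It pulls $f^-$ back to $F^-$ and maps $P_F^-$ isomorphically onto $P^-$. Hence $I^-(F)=I^-(f)$, by Lemma \ref{pb}(ii) and \eqref{pull}. Subtracting Theorem \ref{flip} for $f$ from Theorem \ref{flip} for $F$, we get
\[
I^+(F)-I^+(f)=\big([\PP^{d_1}]-[\PP^{d_1-1}]\big)\,\Sc_{\tilde f,0}=\LL^{d_1}\Sc_{\tilde f,0}.\qedhere
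\]
\end{proof}

Propositions \ref{lhs} and \ref{rhs} together prove Theorem \ref{main}.

\end{document}
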